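\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{col}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bp}{\mathbf p}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Tilings in vertex ordered graphs with large tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum degree that forces a perfect $H$-tiling in an $n$-vertex ordered graph is known asymptotically for every fixed ordered graph $H$, by work of Balogh, Li and Treglown and of Freschi and Treglown. We determine how large the tiles may be. The same formula holds for every $H$ of bounded degree with at most $(\log n)^{4-\eps}$ vertices, and the exponent $4$ is best possible. We also allow the tiles to differ from one another, giving an ordered counterpart of the mixed tiling theorem of Hurley, Joos and Lang. In particular, for typical cycles of interval chromatic number $2$, the threshold in the ordered El-Zahar problem jumps from $(1/2+o(1))n$ to $(1-o(1))n$ at length $(\log n)^{4+o(1)}$. The main tool is an ordered Erd\H{o}s--Stone theorem for bounded degree graphs with the optimal exponent.
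\end{abstract}
\maketitle

\section{Introduction}
An \emph{ordered graph} is a graph with a linearly ordered vertex set, which we identify with $[h]:=\{1,\dots,h\}$ when convenient. A \emph{copy} of $H$ in $G$ is given by an order-preserving injection $V(H)\to V(G)$ that maps edges to edges. An \emph{interval $k$-colouring} of $H$ is a partition of $V(H)$ into independent intervals $U_1<\dots<U_k$, some of which may be empty. The least such $k$ is the \emph{interval chromatic number} $\chi_<(H)$. Pach and Tardos~\cite{pt} showed that it replaces the chromatic number in the Erd\H{o}s--Stone--Simonovits theorem.

Let $\cH$ be a family of ordered graphs, called \emph{tiles}, with repetitions allowed. Its \emph{total order} is $\|\cH\|:=\sum_{H\in\cH}|H|$. An \emph{$\cH$-tiling} in $G$ consists of vertex-disjoint copies of all members of $\cH$, and it is \emph{perfect} if it covers $V(G)$. Write $\delta_<(\cH)$ for the least integer $d$ such that every ordered graph on $\|\cH\|$ vertices with minimum degree at least $d$ has a perfect $\cH$-tiling. When $\cH$ consists of $n/|H|$ copies of $H$, we write $\delta_<(H,n)$.

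For unordered graphs this problem has a long history. Hajnal and Szemer\'edi~\cite{hs} solved it for cliques, and K\"uhn and Osthus~\cite{ko}, building on work of Koml\'os~\cite{kom}, solved it up to an additive constant for every fixed tile. Hurley, Joos and Lang~\cite{hjl} obtained an asymptotic extension in which the tiles have bounded degree, may be different, and may have as many as $\sqrt n/\log n$ vertices.

The ordered problem was introduced by Balogh, Li and Treglown~\cite{blt}, who solved it asymptotically for fixed $H$ with $\chi_<(H)=2$. Freschi and Treglown~\cite{ft} dealt with all other fixed $H$, and Lang~\cite{lang} gave a second proof of their theorem. We need three definitions to state the answer.

\begin{define}[Space parameter]
Let $P_k(H)$ be the convex hull of the vectors $(|U_1|,\dots,|U_k|)$ arising from interval $k$-colourings of $H$. A family $\cH$ \emph{fits} a probability vector $\bp=(p_1,\dots,p_k)$ if $\|\cH\|\,\bp\in\sum_{H\in\cH}P_k(H)$. If some tile has an edge, set
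\[
\alpha(\cH):=\inf\{\max\nolimits_i p_i:\ \bp\text{ is a probability vector, of any length, that $\cH$ does not fit}\}.
\]
Write $\alpha(H):=\alpha(\{H\})$. By convexity, any family of copies of $H$ has this same parameter.
\end{define}

\begin{define}[Local barrier~\cite{ft}]
For distinct $i,j\in[k+1]$, call $H$ \emph{$(k,i,j)$-coverable} if it has an interval $(k+1)$-colouring whose $i$th class is a single vertex with no neighbour in the $j$th class. With $r:=\chi_<(H)$, we say that $H$ has a \emph{local barrier} if it fails to be $(r,i,j)$-coverable for some distinct $i,j\in[r+1]$.
\end{define}

\begin{define}[Tiling threshold]
Let $r:=\chi_<(H)\ge2$. Call $H$ \emph{obstructed} if it has a local barrier, or if $r=2$ and neither its first nor its last vertex is isolated. Set
\[
\tau(H):=\begin{cases}\max\{1-\alpha(H),\,1-1/r\}&\text{if $H$ is obstructed,}\\ 1-\alpha(H)&\text{otherwise.}\end{cases}
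\]
\end{define}

\begin{thm}[Balogh, Li and Treglown~\cite{blt}; Freschi and Treglown~\cite{ft}]\label{thm:old}
For every fixed ordered graph $H$ with an edge, $\delta_<(H,n)=(\tau(H)+o(1))n$.
\end{thm}

In~\cite{ft} the number $1/\alpha(H)$ appears as the ordered critical chromatic number. Our proofs use neither this identification nor Theorem~\ref{thm:old}.

Two problems about larger tiles are recorded in~\cite[Section 8]{blt}. The first, due to Hurley, Joos and Lang, is to find an ordered version of their theorem. The second, Question~8.4 there, is an ordered version of El-Zahar's conjecture~\cite{el}. It asks for $\delta_<(\cH)$ when $\cH$ is a family of ordered cycles with a common interval chromatic number.

\subsection{Our results}
Call $H$ \emph{$(n,\Delta,\eps)$-small} if $\Delta(H)\le\Delta$ and $|H|\le(\log n)^{4-\eps}$. Our main theorem says that the formula for fixed tiles holds uniformly for all such $H$.

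\begin{thm}\label{thm:main}
For all $\Delta\in\mathbb N$ and $\eps,\eta>0$ there is an $n_0$ such that the following holds for $n\ge n_0$. If $H$ is an $(n,\Delta,\eps)$-small ordered graph with an edge, and $|H|$ divides $n$, then
\[
|\delta_<(H,n)-\tau(H)n|\le\eta n.
\]
\end{thm}

The exponent $4$ cannot be increased, even if we ask for only one copy of $H$.

\begin{thm}\label{thm:sharp}
For every $\eta>0$ there is a $C$ such that, for all large $n$, some $n$-vertex ordered graph $G$ with $\delta(G)\ge(1-\eta)n$ has the following property. For every even $h\ge C\log^4n$ there is an ordered cycle $H$ of length $h$, with $\chi_<(H)=2$ and $\tau(H)=1/2$, that is not contained in $G$.
\end{thm}

We deduce Theorem~\ref{thm:main} from a result on mixed tilings. An \emph{$(n,\Delta,\eps)$-family} is a family of $(n,\Delta,\eps)$-small tiles that has total order $n$ and in which some tile has an edge.

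\begin{thm}\label{thm:mixed}
Let $\Delta\in\mathbb N$ and $\eps,\eta>0$, and let $n$ be sufficiently large. Let $\cH$ be an $(n,\Delta,\eps)$-family, and put $\alpha:=\alpha(\cH)$ and $r:=\max_{H\in\cH}\chi_<(H)$.
\begin{itemize}
\item[(i)] We have $(1-\alpha)n-2\le\delta_<(\cH)\le(\max\{1-\alpha,1-1/r\}+\eta)n$.
\item[(ii)] Suppose that, for all distinct $i,j\in[r+1]$, at least $\sqrt n$ tiles are $(r,i,j)$-coverable. If $r=2$, suppose also that at least $\sqrt n$ tiles have an isolated first vertex. Then $\delta_<(\cH)\le(1-\alpha+\eta)n$.
\item[(iii)] If, for some distinct $i,j\in[r+1]$, no tile is $(r,i,j)$-coverable, then $\delta_<(\cH)\ge(1-1/r)n-2$.
\end{itemize}
\end{thm}

For the ordered El-Zahar problem we obtain a phase transition.

\begin{col}\label{col:elz}
Fix $\eps>0$, and let $\cH$ be a family of ordered cycles of interval chromatic number $2$ with total order $n$.
\begin{itemize}
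\item[(i)] If all the cycles have length at most $(\log n)^{4-\eps}$, then $\delta_<(\cH)=(1/2+o(1))n$.
\item[(ii)] Suppose that one cycle is chosen uniformly at random among the ordered cycles of interval chromatic number $2$ and some given even length $h\ge(\log n)^{4+\eps}$. Then with high probability $\delta_<(\cH)=(1-o(1))n$, whatever the other cycles are.
\end{itemize}
\end{col}

The question in~\cite{blt} is posed for a fixed number of cycles. One of them then has linear length, so (ii) shows that for almost all such families no minimum degree bounded away from $n$ suffices.

These results rest on an embedding theorem (Theorem~\ref{thm:emb}). It gives the following quantitative form of the Pach--Tardos theorem, whose exponent is again optimal by Theorem~\ref{thm:sharp}.

\begin{thm}\label{thm:es}
Let $r\ge2$, $\Delta\in\mathbb N$ and $\eps,\eta>0$, and let $n$ be sufficiently large. Every $n$-vertex ordered graph with at least $(1-\frac1{r-1}+\eta)\frac{n^2}2$ edges contains every $(n,\Delta,\eps)$-small $H$ with $\chi_<(H)\le r$.
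\end{thm}

The usual approach, which embeds $H$ in a complete multipartite subgraph as in~\cite{be}, stops at $|H|=O(\log n)$. The closest earlier work concerns permutation matrices, that is, ordered matchings of interval chromatic number $2$. Fox~\cite{fox} constructed dense $n\times n$ matrices avoiding a permutation of length $O(\log^6n)$; see also~\cite[Proposition 5.8]{cfls}. Theorem~\ref{thm:sharp} uses his construction. In the other direction, Cibulka and Kyn\v{c}l~\cite{ck} and Geneson~\cite{gen} found typical permutations in matrices with few zeros. Geneson's bound on F\"uredi--Hajnal limits implies that a dense $n\times n$ matrix contains almost every permutation of length $(\log n)^{2-o(1)}$.

\subsection{Notation}
We write $X<Y$ if every element of $X$ precedes every element of $Y$, and $d_G(X,Y)$ for the density of $G$ between disjoint sets $X$ and $Y$. The subgraph of $H$ induced by $\{a,\dots,b\}$ is $H[a,b]$. The vertices of a clique are always listed in increasing order. Logarithms are natural, and we assume that $\eps,\eta\le1$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. Standard forms of Chernoff's bound and the local lemma can be found in~\cite{as}.

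\subsection{Organisation of paper}
Section~\ref{sec:ex} contains the lower bounds, and Section~\ref{sec:over} outlines the method. In Section~\ref{sec:frame} we state an embedding theorem, an almost perfect tiling theorem and an absorbing theorem, and deduce our results from them. After collecting tools in Section~\ref{sec:tools}, we prove these three theorems in Sections~\ref{sec:emb}--\ref{sec:abs}. Section~\ref{sec:conc} lists what remains open.

\section{Extremal examples}\label{sec:ex}
The first three examples are those of~\cite{blt,ft}, adapted to our definitions. The fourth appears only for large tiles.

\subsection{Space barriers}
\begin{prop}\label{prop:space}
If $\|\cH\|=n$ and some tile has an edge, then $\delta_<(\cH)\ge(1-\alpha(\cH))n-2$.
\end{prop}
\begin{proof}
Take a vector $\bp$ that $\cH$ does not fit, with $\max p_i<\alpha(\cH)+1/n$. The vector $n\bp$ is a convex combination of integer vectors $\mathbf x$ with sum $n$ and $x_i\in\{\lfloor np_i\rfloor,\lceil np_i\rceil\}$. The fitted vectors of a given length form a convex set, so $\cH$ does not fit $\mathbf x/n$ for one such $\mathbf x$. Consider the complete multipartite graph whose classes are consecutive intervals of sizes $x_1,x_2,\dots$. It has no perfect $\cH$-tiling, and its minimum degree is at least $n-\alpha(\cH)n-2$.
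\end{proof}

\subsection{Divisibility barriers}
\begin{prop}\label{prop:div}
Suppose that $\chi_<(H)=2$, $\alpha(H)>1/2$, and neither the first nor the last vertex of $H$ is isolated. Then $\delta_<(H,n)\ge n/2-2$.
\end{prop}
\begin{proof}
Let $h:=|H|$. As $H$ fits two different vectors of length $2$, it has two different interval $2$-colourings. Hence there is an $x$ for which $H[1,x]$ and $H[x,h]$ have no edges. So $1$ has a neighbour after $x$, and $h$ has a neighbour before $x$. Every partition of $[h]$ into two non-empty intervals is crossed by one of these two edges.

Choose $m\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ not divisible by $h$, and let $G$ consist of cliques on $[m]$ and $[n]\setminus[m]$. No copy of $H$ meets both cliques, so $G$ has no perfect $H$-tiling.
\end{proof}

\subsection{Local barriers}
\begin{prop}\label{prop:local}
If $\|\cH\|=n$ and no tile is $(r,i,j)$-coverable, then $\delta_<(\cH)\ge(1-1/r)n-2$.
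\end{prop}
\begin{proof}
Take the complete multipartite graph with classes $V_1<\dots<V_{r+1}$, where $V_i=\{v\}$ and the other classes are as equal as possible. Delete the edges between $v$ and $V_j$. The minimum degree is at least $(1-1/r)n-2$, and any tile covering $v$ would be $(r,i,j)$-coverable.
\end{proof}

\subsection{Grid barriers}
An \emph{$\ell$-grid} in an ordered graph consists of vertex sets $A_1<\dots<A_\ell<B_1<\dots<B_\ell$ with an edge between $A_i$ and $B_j$ for all $i,j$. A graph with no $\ell$-grid contains no graph that has one.

The next construction is Fox's~\cite{fox}. We change only the union bound, which we take over subtrees. A corresponding improvement for sparse matrices is attributed to Fox in~\cite{ck}.

\begin{prop}\label{prop:grid}
For every $\eta>0$ and all large $n$, there is an $n$-vertex ordered graph $G$ with $\delta(G)\ge(1-\eta)n$ and no $\ell$-grid, where $\ell=O(\eta^{-1}\log^2n)$.
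\end{prop}
\begin{proof}
Choose $N=2^L$ with $2n\le N<4n$. The dyadic subintervals of $[N]$ form a binary tree with root $[N]$, and each point lies in $L+1$ of them. Put $p:=\eta/32$, $q:=p/(L+1)^2$ and $\ell:=\lceil4/q\rceil$. Mark each ordered pair of dyadic intervals independently with probability $q$. Define $G_0$ on $[N]$ by joining $x<y$ unless there is a marked pair $(I,J)$ with $x\in I$ and $y\in J$.

With probability at least $1/2$, the graph $G_0$ has at most $pN^2$ non-edges. At most $4^\ell$ subtrees contain the root and have $\ell$ nodes. So the probability that there are two such subtrees $S,T$ with no marked pair in $S\times T$ is at most $16^\ell e^{-q\ell^2}<1/2$. Fix a marking with at most $pN^2$ non-edges and no such $S,T$.

Suppose that $G_0$ has an $\ell$-grid. Let $S$ be the set of dyadic intervals that contain some $A_i$, and define $T$ likewise from the $B_j$. These are subtrees containing the root, and no pair in $S\times T$ is marked. The smallest dyadic intervals containing $A_1,\dots,A_\ell$ are distinct, because two sets $A_i<A_j$ cannot both meet both halves of an interval. Hence $|S|\ge\ell$, and similarly $|T|\ge\ell$. Passing to subtrees with exactly $\ell$ nodes gives a contradiction.

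At least $N/2\ge n$ vertices lie in at most $4pN\le\eta n/2$ non-edges each. Any $n$ of them induce the required graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} and Corollary~\ref{col:elz}(ii)]
A cycle of interval chromatic number $2$ on $[2m]$ is a Hamilton cycle of the complete bipartite graph between $[m]$ and $[2m]\setminus[m]$. It has a unique interval $2$-colouring, so a family of such cycles does not fit $(1/2+\nu,1/2-\nu)$ for $\nu>0$. The family does fit each vector with two entries equal to $1/2$. By convexity, it fits each probability vector with all entries at most $1/2$. Thus
\begin{equation}\label{eq:cyc}
\alpha(\cH)=1/2\quad\text{for every family $\cH$ of cycles of interval chromatic number $2$.}
\end{equation}
In particular, $\tau(H)=1/2$ for each such cycle.

Take $G$ and $\ell$ from Proposition~\ref{prop:grid}, and let $m\ge\ell^2$. Choose $\ell$ disjoint intervals $A_i$ in the first half of $[2m]$ and $\ell$ disjoint intervals $B_j$ in the second half, all of size $s:=\lfloor m/\ell\rfloor\ge\ell$. Join the $j$th vertex of $A_i$ to the $i$th vertex of $B_j$ for all $i,j\in[\ell]$. Extend this matching to a Hamilton cycle of the complete bipartite graph. The cycle has an $\ell$-grid, which proves Theorem~\ref{thm:sharp}.

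A uniformly random such cycle contains a uniformly random perfect matching. The probability that this matching misses some pair $(A_i,B_j)$ is at most $\ell^2(1-s/m)^s\le\ell^2e^{-m/(4\ell^2)}$. This is $o(1)$ when $2m\ge(\log n)^{4+\eps}$. As $\eta$ is arbitrary, Corollary~\ref{col:elz}(ii) follows.
\end{proof}

\section{Embedding and absorbing with large tiles}\label{sec:over}
\subsection{Where the exponent comes from}
A density increment argument reduces the embedding problem to that of placing $H$ so as to avoid a graph $B$ of small constant density. There are $\log n$ scales at which to examine each of the two ends of an edge of $B$, and so $\log^2n$ pairs of scales. By orthogonality, at a typical pair of scales only about a $1/\log^2n$ proportion of the pairs of subintervals contain unexpectedly many edges of $B$. This lets us lower the density of the obstacle to $q=(\log n)^{-2+o(1)}$ (Lemma~\ref{lem:dense}).

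A union bound would now place graphs with about $1/q$ vertices. We show that one can place graphs with about $1/q^2$ vertices (Lemma~\ref{lem:sqrt}). The two squarings give the exponent $4$. For typical permutations, Geneson~\cite{gen} obtained the second squaring by translating about $\sqrt{|H|}$ fixed intervals of $H$ at random. His argument needs the edges to be spread evenly among the pairs of intervals. To treat every $H$ we subdivide it repeatedly, choosing each subdivision according to how $B$ is distributed near the current position of $H$.

\subsection{Absorbing}
Our absorber uses each tile to absorb a single vertex, so it cannot deal with a linear number of uncovered vertices. We therefore first reduce their number to $O(n^{1/6})$, by tiling a sequence of random sets of decreasing size. This is a simple case of the vortex method~\cite{gklmo}. The absorber has a flexible reservoir, as in work of Montgomery~\cite{mont}. It is assembled from chains of vertex exchanges, as in~\cite{lm}, and the individual exchanges come from the flexible colourings of~\cite{ft}.

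\section{A general framework and the proofs of the main results}\label{sec:frame}
\subsection{General framework}
\begin{thm}[Embedding theorem]\label{thm:emb}
Let $k\ge2$ and $1/n\ll\gamma,\eps,1/k,1/\Delta$. Let $\cQ$ be a set of at least $\gamma n^k$ cliques of order $k$ in an $n$-vertex ordered graph $G$. Let $H$ be $(n,\Delta,\eps)$-small, with an interval $k$-colouring $U_1<\dots<U_k$. Then $G$ contains a copy of $H$ in which, for each $i$, every vertex of $U_i$ is mapped to the $i$th vertex of some clique in $\cQ$.
\end{thm}

Theorem~\ref{thm:es} follows at once, because its host graph has $\Omega(n^r)$ cliques of order $r$ by supersaturation~\cite{es}.

Suppose that $H$ is $(n,\Delta,\eps)$-small and $n$ is large. Then every ordered graph with at most $|H|+2$ vertices and maximum degree at most $\Delta+2$ is $(n',\Delta+2,\eps/2)$-small for all $n'\ge n^{1/7}$. We will therefore apply Theorem~\ref{thm:emb} to such graphs, in hosts with at least $n^{1/7}$ vertices, without further comment.

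\begin{thm}[Almost perfect tiling theorem]\label{thm:alm}
Let $1/n\ll\eta,\eps,1/\Delta$. Let $\cH$ be an $(n,\Delta,\eps)$-family, and let $\cH'\subseteq\cH$ satisfy $\|\cH'\|\ge n-\sqrt n$. Let $G$ be an ordered graph on $\|\cH'\|$ vertices with $\delta(G)\ge(1-\alpha(\cH)+\eta)n$. Then, for some $\cH''\subseteq\cH'$, there is an $\cH''$-tiling covering all but at most $2n^{1/6}$ vertices of $G$.
\end{thm}

\begin{define}
For $i\in[k-1]$, an ordered graph $H$ on $[h]$ is \emph{$(k,i)$-flexible} if it has a vertex $x$ with $\chi_<(H[1,x])\le i$ and $\chi_<(H[x,h])\le k-i$. A family of total order $n$ is \emph{$k$-versatile} if all tiles satisfy $\chi_<(H)\le k$ and the following hold.
\begin{itemize}
\item[(a)] For each $i\in[k-1]$, at least $\sqrt n$ tiles are $(k,i)$-flexible.
\item[(b)] For all distinct $i,j\in[k+1]$, at least $\sqrt n$ tiles are $(k,i,j)$-coverable.
\item[(c)] If $k=2$, then at least $\sqrt n$ tiles have an isolated first vertex.
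\end{itemize}
\end{define}

\begin{thm}[Absorbing theorem]\label{thm:abs}
Let $k\ge2$ and $1/n\ll\eta,\eps,1/k,1/\Delta$. Let $\cH$ be a $k$-versatile $(n,\Delta,\eps)$-family, and let $G$ be an $n$-vertex ordered graph with $\delta(G)\ge(1-\frac1{k-1}+\eta)n$. Then there are $A\subseteq V(G)$ and $\mathcal A\subseteq\cH$, with $|A|=\|\mathcal A\|\le\sqrt n$, that have the following property. Whenever $W\subseteq V(G)\setminus A$ and $\mathcal W\subseteq\cH\setminus\mathcal A$ satisfy $|W|=\|\mathcal W\|\le2n^{1/6}$, the graph $G[A\cup W]$ has a perfect $(\mathcal A\cup\mathcal W)$-tiling.
\end{thm}

\subsection{Proofs of the main results}
\begin{lemma}\label{lem:flex}
\begin{itemize}
\item[(i)] If $\chi_<(H)\le k-1$, then $H$ is $(k,i)$-flexible and $(k,i,j)$-coverable for all admissible $i,j$.
\item[(ii)] Suppose that $\alpha(\cH)>1/r+\nu$, where $0<\nu\le1/r$. Then for each $i\in[r-1]$ the $(r,i)$-flexible tiles have total order at least $\nu\|\cH\|$.
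\end{itemize}
\end{lemma}
\begin{proof}
(i) Fix an interval $(k-1)$-colouring. Let $x_c$ be the last vertex in the union of its first $c$ classes, or the first vertex of $H$ if this union is empty. Then $x_i$ shows that $H$ is $(k,i)$-flexible. For coverability, let $c:=|[i-1]\setminus\{j\}|$. Make $\{x_c\}$ the $i$th class, leave the $j$th class empty, and use the old classes, without $x_c$, for the others.

(ii) Suppose that two interval $r$-colourings of $H$ have $y$ and $y'>y$ vertices in their first $i$ classes. Then $x=y+1$ shows that $H$ is $(r,i)$-flexible. So for every other tile, the sum of the first $i$ coordinates is constant on $P_r(H)$. Now $\cH$ fits the uniform vector of length $r$. It also fits the vector obtained from this by moving weight $\nu$ from coordinate $i+1$ to coordinate $i$. The resulting change of $\nu\|\cH\|$ in the sum of the first $i$ coordinates must come from the flexible tiles, and each such tile $H$ contributes at most $|H|$.
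\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
The lower bounds are Propositions~\ref{prop:space} and~\ref{prop:local}. The upper bounds are trivial unless $\alpha>\eta$. Since $\cH$ does not fit the uniform vector of length $r-1$, we may assume that $\eta<\alpha\le1/(r-1)$. In particular, $r$ is bounded in terms of $\eta$.

We first show that, for $k\in\{r,r+1\}$,
\begin{equation}\label{eq:gen}
\text{if $\cH$ is $k$-versatile, then }\ \delta_<(\cH)\le\Big(\max\Big\{1-\alpha,\,1-\frac1{k-1}\Big\}+\frac\eta2\Big)n.
\end{equation}
Let $G$ have minimum degree at least the right-hand side, rounded down. Take $A$ and $\mathcal A$ from Theorem~\ref{thm:abs}, and apply Theorem~\ref{thm:alm} to $G\setminus A$ and $\cH\setminus\mathcal A$. Both are applied with $\eta/4$ in place of $\eta$. The set $W$ of uncovered vertices and the family $\mathcal W$ of unused tiles satisfy $|W|=\|\mathcal W\|\le2n^{1/6}$. So Theorem~\ref{thm:abs} completes the tiling, proving~\eqref{eq:gen}.

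There are at least $n/\log^4n\ge\sqrt n$ tiles, and $r+1\ge3$. So $\cH$ is $(r+1)$-versatile by Lemma~\ref{lem:flex}(i). Now~\eqref{eq:gen} gives (i), with $\eta/2$ in place of $\eta$. This also gives (ii) when $\alpha\le1/r+\eta/2$. Otherwise we apply Lemma~\ref{lem:flex}(ii) with $\nu=\eta/2\le1/r$. For each $i$ it provides at least $\nu n/\log^4n\ge\sqrt n$ tiles that are $(r,i)$-flexible. Under the hypotheses of (ii), $\cH$ is then $r$-versatile. Since $1-\alpha\ge1-1/(r-1)$, part (ii) follows from~\eqref{eq:gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{col:elz}(i)]
Propositions~\ref{prop:space}--\ref{prop:local} give $\delta_<(H,n)\ge\tau(H)n-2$. If $H$ is obstructed, the upper bound is Theorem~\ref{thm:mixed}(i). Otherwise it is Theorem~\ref{thm:mixed}(ii), after reversing all orders if $\chi_<(H)=2$ and the first vertex is not isolated. Corollary~\ref{col:elz}(i) follows from Theorem~\ref{thm:mixed}(i) and~\eqref{eq:cyc}.
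\end{proof}

\section{The regularity lemma and other tools}\label{sec:tools}
A pair $(X,Y)$ is \emph{$\xi$-regular} if $|d(X',Y')-d(X,Y)|<\xi$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\xi|X|$ and $|Y'|\ge\xi|Y|$. We use the following partite degree form of Szemer\'edi's regularity lemma; see~\cite[Section 5]{blt} and~\cite{ks}.

\begin{lemma}[Regularity lemma]\label{lem:reg}
For all $t\ge2$, $\ell_0\in\mathbb N$ and $\xi>0$ there is an $L_0$ such that the following holds for all $c,d\in(0,1)$. Let $G$ be a $t$-partite graph on $n\ge L_0$ vertices, with class sizes differing by at most one and $\delta(G)\ge cn$. Then there are disjoint \emph{clusters} of equal size, each inside one class, that cover all but at most $\xi n$ vertices. Moreover, there is a graph $R$ on the clusters with $\ell_0\le|R|\le L_0$ and $\delta(R)\ge(c-d-2\xi)|R|$, whose edges are $\xi$-regular pairs of density at least $d$ in some spanning subgraph of $G$.
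\end{lemma}

We also use the counting lemma. Let $\xi\ll c,d,1/k$, and let $W_1,\dots,W_k$ be pairwise $\xi$-regular with densities at least $d$. Then any subsets $W_i'\subseteq W_i$ with $|W_i'|\ge c|W_i|$ span at least $(d/2)^{k^2}\prod|W_i'|$ cliques with one vertex in each $W_i'$.

\begin{thm}[Koml\'os~\cite{kom}]\label{thm:kom}
Let $F$ be a complete multipartite graph on $D$ vertices whose classes all have size $a<D$, except possibly for one smaller class. Let $\mu>0$. Every sufficiently large graph $R$ with $\delta(R)\ge(1-a/D)|R|$ has disjoint copies of $F$ covering all but at most $\mu|R|$ vertices.
\end{thm}

\begin{lemma}\label{lem:int}
Let $1/n\ll\gamma'\ll\gamma,1/k$. Given at least $\gamma n^k$ subsets of $[n]$ of size $k$, there are intervals $J_1<\dots<J_k$ such that at least $\gamma'n^k$ of the subsets meet every $J_i$.
\end{lemma}
\begin{proof}
Split $[n]$ into $t:=\lceil4/\gamma\rceil$ nearly equal intervals. At most $2n^k/t\le\gamma n^k/2$ of the subsets have two elements in one interval. Apply the pigeonhole principle to the rest.
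\end{proof}

The next lemma turns bounds on expectations into simultaneous bounds, losing only a polylogarithmic factor. It makes no assumption on the size of the individual terms.

\begin{lemma}\label{lem:choice}
Let $X_1,\dots,X_N$ be independent random variables with finite ranges. For each unordered pair $u\ne v$ let $g_{uv}\ge0$ be a function of $X_u$ and $X_v$. Suppose that $\sum_{v\neq u}\E g_{uv}\le1$ for every $u$. Then there is an outcome in which $\sum_{v\neq u}g_{uv}\le100\log^2(4N)$ for every $u$.
\end{lemma}
\begin{proof}
We use the following tail bound. Let $Z_1,Z_2,\ldots\in[0,a]$ be revealed in turn, and suppose that their conditional means always sum to at most $8$. Then
\begin{equation}\label{eq:tail}
\mathbb P\Big(\sum Z_i>16+a\lambda\Big)\le e^{-\lambda}.
\end{equation}
Indeed, $e^z\le1+2z$ on $[0,1]$, so $\exp(\sum_{i\le j}(Z_i-2\E[Z_i\mid\text{past}])/a)$ is a supermartingale.

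Let $\nu_u$ be the law of $X_u$ conditioned on the event $\sum_v\E[g_{uv}\mid X_u]\le2$, which has probability at least $1/2$. Let $p_{uv}(x)$ be the mean of $g_{uv}$ when $X_u=x$ and $X_v$ has law $\nu_v$. Then $\sum_vp_{uv}(x)\le4$ for every $x$ in the support of $\nu_u$. Consequently $\sum_u\int p_{uv}\,d\nu_u=\sum_u\int p_{vu}\,d\nu_v\le4$ for every $v$.

Choose $x_1,\dots,x_N$ in turn. At step $v$, put $P_v:=\sum_{u<v}p_{uv}(x_u)$ and sample $x_v$ from $\nu_v$ conditioned on
\[
\sum_{u<v}g_{uv}(x_u,x_v)\le2P_v.
\]
By Markov's inequality, the law of $x_v$ given the past is at most $2\nu_v$.

Set $\lambda:=\log(4N)>1$. The terms of $P_v$ lie in $[0,4]$, and their conditional means sum to at most $8$. So by~\eqref{eq:tail}, each inequality $P_v\le16+4\lambda\le20\lambda$ fails with probability at most $1/(4N)$. For fixed $u$, the terms $\min\{g_{uv},40\lambda\}$ with $v>u$ have conditional means at most $2p_{uv}(x_u)$. So each inequality
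\[
\sum_{v>u}\min\{g_{uv},40\lambda\}\le16+40\lambda^2
\]
also fails with probability at most $1/(4N)$. Fix an outcome in which all these inequalities hold. Then $\sum_{u<v}g_{uv}\le40\lambda$ for every $v$, so the truncation has no effect. Hence $\sum_{v\ne u}g_{uv}\le40\lambda+16+40\lambda^2\le100\lambda^2$ for every $u$.
\end{proof}

Fix an integer $K\ge2$, and let $X$ be an ordered set of size $K^M$. For $0\le i\le M$, the \emph{cells of level $i$} are the $K^i$ equal intervals that partition $X$. The \emph{children} of a cell are the $K$ cells of the next level inside it. For $1\le s\le M$, an \emph{$s$-random cell} is obtained by choosing a level uniformly from $\{0,\dots,s-1\}$, and then a cell of that level uniformly.

For a function $f$ of two variables, write $f(I,J)$ for its average over $I\times J$. Write $f^*(I,J)$ for the maximum of $f(I',J')$ over all children $I'$ of $I$ and $J'$ of $J$. At a random scale, this maximum is comparable to the average.

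\begin{lemma}\label{lem:flat}
Let $h\ge2$ and $s\ge4K^2\log h$. Let $|X|$ and $|Y|$ be powers of $K$, both at least $K^s$, and let $f:X\times Y\to[1/h,1]$. If $I$ and $J$ are independent $s$-random cells of $X$ and $Y$, then $\E f^*(I,J)\le3f(X,Y)$.
\end{lemma}
\begin{proof}
Put $d:=f(X,Y)$. Let $\Phi(i,j)$ be the mean of $f(I,J)\log f(I,J)$ over all cells $I,J$ of levels $i,j$. By Jensen's inequality, $-d\log h\le d\log d\le\Phi(i,j)\le0$. The sum of $\Phi(i+1,j+1)-\Phi(i,j)$ over $0\le i,j<s$ telescopes along $2s-1$ diagonals. So its average term is at most $2d\log h/s$.

Let $I',J'$ be uniformly random children of $I,J$. Put $u:=f(I,J)$, $t:=f(I',J')$ and $\psi(z):=z\log z-z+1$. Since $\E[t\mid I,J]=u$, the average term above equals $\E[u\psi(t/u)]$. The function $\psi$ is non-negative and convex, and $\psi'(2)>1/2$. Hence $t\le2u+2u\psi(t/u)$. Bounding the maximum of the last term over the $K^2$ pairs of children by its sum gives
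\[
\E f^*(I,J)\le2d+2K^2\cdot\frac{2d\log h}{s}\le3d.\qedhere
\]
\end{proof}

\section{Proof of the embedding theorem}\label{sec:emb}
Throughout this section $H$ has a fixed interval $k$-colouring $U_1<\dots<U_k$, and $\Delta(H)\le\Delta$. Let $B$ be a graph on ordered sets $Y_1<\dots<Y_k$. We say that $H$ \emph{can be placed avoiding $B$} if some order-preserving injection sends each $U_i$ into $Y_i$ and sends no edge of $H$ to an edge of $B$.

By averaging, we may pass to subsets of the $Y_i$ of any prescribed sizes without increasing $\sum_{i<j}d_B(Y_i,Y_j)$.

\subsection{Avoiding a very sparse graph}
\begin{lemma}\label{lem:sqrt}
Let $1/h\ll\zeta,1/k,1/\Delta$ with $\zeta\le1/2$. Suppose that $|Y_i|\ge\exp(h^\zeta)$ and $d_B(Y_i,Y_j)\le h^{-1/2-\zeta}$ for all $i\ne j$. If $|H|\le h$, then $H$ can be placed avoiding $B$.
\end{lemma}
\begin{proof}
Set
\[
q:=h^{-1/2-\zeta},\quad T:=\lceil1/\zeta\rceil+1,\quad b:=\lceil h^{1/(2T)}\rceil,\quad K:=2b,\quad s:=\lceil4K^2\log h\rceil,\quad\Lambda:=600\log^2(4h).
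\]
Then $h\le b^{2T}\le2h$ and $K^{2Ts}\le\exp(h^\zeta)$. Let $f(x,y):=1$ if $xy\in E(B)$, and $f(x,y):=1/h$ otherwise. After passing to subsets, we may assume that $|Y_i|=K^{2Ts}$ and $f(Y_i,Y_j)\le k^2q$ for all $i\ne j$.

A \emph{layout} is a partition of each $U_i$ into non-empty intervals, called \emph{parts}, together with a \emph{window} $X_P\subseteq Y_i$ for each part $P\subseteq U_i$. We require that $X_P<X_Q$ whenever $P<Q$. Let $e(P,Q)$ be the number of edges of $H$ between $P$ and $Q$, and write $P\sim Q$ if this is positive. Define
\[
\operatorname{load}(P):=\sum_{Q\sim P}f(X_P,X_Q),\qquad\operatorname{mass}(P):=\sum_{Q\sim P}e(P,Q)f(X_P,X_Q).
\]
Note that the load is at most the mass. For $0\le t\le T$ put
\[
\ell_t:=(2\Lambda)^tb^tk^3q,\qquad m_t:=\Delta(2\Lambda)^tb^{2T-t}k^3q,
\]
and for $T<t\le2T$ put $\ell_t:=m_t:=\Lambda^{t-T}m_T$.

\begin{claim}
For each $0\le t\le2T$ there is a layout in which every part has size at most $b^{2T-t}$, load at most $\ell_t$ and mass at most $m_t$, and every window has size a power of $K$ that is at least $K^{(2T-t)s}$.
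\end{claim}

For $t=0$, take the non-empty classes $U_i$ as parts, with windows $Y_i$. Now suppose that we have a layout for some $t<2T$. Independently for each part $P$, let $I_P$ be an $s$-random cell of $X_P$. Define
\[
g_{PQ}:=\frac16\Big(\frac1{\ell_t}+\frac{e(P,Q)}{m_t}\Big)f^*(I_P,I_Q)\quad\text{if }P\sim Q,
\]
and $g_{PQ}:=0$ otherwise. Lemma~\ref{lem:flat} gives $\sum_Q\E g_{PQ}\le1$. By Lemma~\ref{lem:choice} we can fix the cells so that, for every $P$,
\begin{equation}\label{eq:two}
\sum_{Q\sim P}f^*(I_P,I_Q)\le\Lambda\ell_t\qquad\text{and}\qquad\sum_{Q\sim P}e(P,Q)f^*(I_P,I_Q)\le\Lambda m_t.
\end{equation}

We now decide how to subdivide the parts. Give each vertex $v\in P$ the weight $\sum_Qe(\{v\},Q)f^*(I_P,I_Q)$. By~\eqref{eq:two}, each weight is at most $\Delta\Lambda\ell_t$, and $P$ has total weight at most $\Lambda m_t$. Scan $P$ from left to right, and make a cut whenever the weight since the previous cut reaches $\Lambda m_t/b$. This makes at most $b$ cuts. At most $b-1$ further cuts ensure that all pieces have size at most $b^{2T-t-1}$. So $P$ falls into at most $K$ new parts, each of weight at most
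\begin{equation}\label{eq:weight}
\Lambda\min\{m_t,\ m_t/b+\Delta\ell_t\}.
\end{equation}
As windows, give these parts distinct children of $I_P$, in increasing order. The new windows have the required sizes.

If $P'\subseteq P$ and $Q'\subseteq Q$ are new parts with $P'\sim Q'$, then $f(X_{P'},X_{Q'})\le f^*(I_P,I_Q)$. Hence the mass of a new part is at most its weight, and its load is at most $K\Lambda\ell_t$.

If $t<T$, then $K\Lambda\ell_t=\ell_{t+1}$. Also $\Delta\ell_t\le m_t/b$, so~\eqref{eq:weight} is at most $2\Lambda m_t/b=m_{t+1}$. If $t\ge T$, then the new masses, and therefore the new loads, are at most $\Lambda m_t=m_{t+1}=\ell_{t+1}$. This proves the claim.

For $t=2T$ all parts are single vertices. Choose independently a uniformly random point $x_v$ in the window of each vertex $v$. Apply Lemma~\ref{lem:choice} with $g_{uv}:=f(x_u,x_v)/m_{2T}$ for $uv\in E(H)$, and $g_{uv}:=0$ otherwise. We obtain points such that, for every edge $uv$ of $H$,
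\[
f(x_u,x_v)\le\Lambda m_{2T}\le\Delta k^3(2\Lambda)^{2T+1}\sqrt{2h}\,q<1.
\]
So $v\mapsto x_v$ places $H$ avoiding $B$.
\end{proof}

\subsection{Avoiding a graph of small constant density}
\begin{lemma}\label{lem:dense}
Let $\beta:=1/(108k^2\Delta)$ and $1/N\ll\eps,1/k,1/\Delta$. Suppose that $|Y_i|=N$ and $d_B(Y_i,Y_j)\le\beta$ for all $i\ne j$. If $|H|\le(\log N)^{4-\eps}$, then $H$ can be placed avoiding $B$.
\end{lemma}
\begin{proof}
Put $h:=\lfloor(\log N)^{4-\eps}\rfloor$, $\zeta:=\eps/40$ and $\theta:=1/(6\Delta)$. Let $K:=2\lceil\exp(h^\zeta)\rceil$ and $M:=\lfloor\log N/\log K\rfloor$. We have $M\ge\log N/(3h^\zeta)$ and $\log^2N\ge h^{1/2+\eps/8}$. Therefore
\begin{equation}\label{eq:M}
M^{-2}\le9h^{-1/2-3\zeta}.
\end{equation}
Write $d$ for $d_B$. Pass to subsets so that $|Y_i|=K^M$ for all $i$ and $\sum_{i<j}d(Y_i,Y_j)\le k^2\beta$.

Choose independent $M$-random cells $I_i$ of the sets $Y_i$. For children $x$ of $I_i$ and $y$ of $I_j$, where $i<j$, put
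\[
D(x,y):=d(x,y)-d(x,I_j)-d(I_i,y)+d(I_i,I_j).
\]
Let $S_{ij}$ be the mean of $D(x,y)^2$ over these pairs of children.

Let $E_a$ be the operator that averages a function over the cells of level $a$. Conditional on $I_i$ and $I_j$ having levels $a$ and $a'$, the expectation of $S_{ij}$ is
\[
\big\|\big((E_{a+1}-E_a)\otimes(E_{a'+1}-E_{a'})\big)\mathbf 1_B\big\|_2^2,
\]
where the norm is taken with respect to the uniform probability measure on $Y_i\times Y_j$. These $M^2$ operators are projections onto mutually orthogonal subspaces, and $\|\mathbf 1_B\|_2\le1$. So $\E S_{ij}\le M^{-2}$. By Markov's inequality we can fix the cells so that
\[
\sum_{i<j}d(I_i,I_j)\le3k^2\beta=\theta/6\qquad\text{and}\qquad\sum_{i<j}S_{ij}\le3k^2M^{-2}.
\]

Let $Y_i'$ be the ordered set of those children $x$ of $I_i$ for which $\sum_{j\ne i}d(x,I_j)\le\theta/3$. Then $|Y_i'|\ge K/2\ge\exp(h^\zeta)$. Let $B'$ join $x\in Y_i'$ to $y\in Y_j'$ when $d(x,y)>\theta$. Each such pair has $D(x,y)>\theta/3$. So by~\eqref{eq:M},
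\[
d_{B'}(Y_i',Y_j')\le4(3/\theta)^2\cdot3k^2M^{-2}\le h^{-1/2-\zeta}.
\]

By Lemma~\ref{lem:sqrt}, $H$ can be placed avoiding $B'$. This assigns to the vertices $v$ of $H$ disjoint cells $x_v$, in the correct order, such that $d(x_u,x_v)\le\theta$ for all $uv\in E(H)$. Choose a uniformly random point of each $x_v$ independently. Each edge of $H$ lands on an edge of $B$ with probability at most $\theta$, and it shares a vertex with at most $2\Delta-2$ other edges. Since $e\theta(2\Delta-1)\le1$, the local lemma gives the required placement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:emb}}
By Lemma~\ref{lem:int}, there are intervals $J_1<\dots<J_k$ such that at least $\gamma'n^k$ cliques of $\cQ$ meet them all. Let $V_i$ be the set of $i$th vertices of these cliques. Then $|V_i|\ge\gamma'n$, and it suffices to embed $H$ with each $U_i$ inside $V_i$. Take $\beta$ from Lemma~\ref{lem:dense}, and put
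\[
\sigma:=\frac{(\gamma'/2)^\Delta}{2\Delta},\qquad\xi:=\frac{\beta\sigma^2\gamma'}2,\qquad n_t:=(\gamma'n)^{3^{-t}}.
\]

The \emph{clique density} of a box $W_1\times\dots\times W_k$ with $W_i\subseteq V_i$ is the proportion of its elements that are cliques of $G$. Let $\rho_t$ be the largest clique density of a box whose sides all have size at least $n_t$. Then $\gamma'\le\rho_0\le\rho_1\le\dots\le1$. So there is a $t\le1/\xi$ with $\rho_{t+1}\le\rho_t+\xi$.

Put $\rho:=\rho_t$ and $N:=\lfloor\sqrt{n_t}\rfloor$. By averaging, there is a box $W_1\times\dots\times W_k$ with all sides of size $N^2$ and clique density at least $\rho$. Split each $W_i$ into $N$ consecutive \emph{blocks} of size $N$, and let $Y_i$ be the ordered set of these blocks. For $i\ne j$, let $B$ join $X\in Y_i$ to $Z\in Y_j$ if there are $X'\subseteq X$ and $Z'\subseteq Z$, each of size at least $\sigma N$, with $d_G(X',Z')<\gamma'/2$. By averaging, we may take $|X'|=|Z'|=\lceil\sigma N\rceil$.

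We bound the density of $B$. Consider the box obtained by replacing $W_i$ and $W_j$ with blocks $X$ and $Z$. Its clique density is at most $\rho+\xi$, because $N\ge n_{t+1}$. If $XZ\in E(B)$, split this box into four using $X'$ and $Z'$. All sides still have size at least $n_{t+1}$, so each of the four boxes has clique density at most $\rho+\xi$. The one with sides $X'$ and $Z'$ has clique density less than $\gamma'/2\le\rho-\gamma'/2$. Averaging over all $X$ and $Z$ gives
\[
\rho\le\rho+\xi-d_B(Y_i,Y_j)\,\sigma^2\gamma'/2.
\]
Hence $d_B(Y_i,Y_j)\le\beta$.

Since $\log N=\Omega(\log n)$, we have $|H|\le(\log N)^{4-\eps/2}$. So Lemma~\ref{lem:dense} places $H$ avoiding $B$. Let $X_v$ be the block assigned to $v$. We embed the vertices one at a time, with $v$ inside $X_v$; any such embedding preserves the order.

For an unembedded vertex $v$ with $c$ embedded neighbours, let $C_v$ be the common neighbourhood of their images in $X_v$. We maintain $|C_v|\ge(\gamma'/2)^cN$, which is at least $2\Delta\sigma N$. Suppose that $u$ is to be embedded next, and that $v$ is an unembedded neighbour of $u$. As $X_uX_v\notin E(B)$, fewer than $\sigma N$ vertices of $X_u$ have fewer than $\gamma'|C_v|/2$ neighbours in $C_v$. There are at most $\Delta$ such $v$, so some vertex of $C_u$ is a suitable image for $u$.\qed

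\section{Proof of the almost perfect tiling theorem}\label{sec:alm}
Write $\alpha:=\alpha(\cH)$. We have $\alpha\le1$, and the degree condition forces $\alpha>\eta$. Put $\mu:=\eta/120$ and $D:=\lceil8/\eta\rceil$. Let $a$ be the largest integer with $a/D<\alpha$. Then $1\le a<D$ and $a/D\ge\alpha-\eta/8$.

Let $F$ be the graph in Theorem~\ref{thm:kom} for these $a$ and $D$. Denote its class sizes by $f_1,\dots,f_k$, and put $\bp:=(f_1,\dots,f_k)/D$. All entries of $\bp$ lie in $[1/D,\alpha)$. So $\cH$ fits every rearrangement $\bp'$ of $\bp$. In other words, for each $\bp'$ the tiles have random interval $k$-colourings in which the expected total number of vertices of colour $i$ is $p_i'n$.

Sample all these colourings independently. Independently again, put each tile of $\cH'$ into one of $M:=\lceil n^{6/7}\rceil$ \emph{bundles}, chosen uniformly at random. The total order of a bundle has mean $(1-o(1))n/M$. For each $\bp'$, the number of its vertices of colour $i$ has mean at most $p_i'n/M$. These quantities are sums of independent variables in $[0,\log^4n]$. By Chernoff's bound we may therefore fix the choices so that each bundle $\mathcal B$ satisfies $\|\mathcal B\|\le2n^{1/7}$ and the following.
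\begin{itemize}
\item[($*$)] For every rearrangement $\bp'$ of $\bp$, the tiles of $\mathcal B$ have interval $k$-colourings in which each colour $i$ is used at most $(1+\mu)p_i'\|\mathcal B\|$ times in total.
\end{itemize}

The next claim follows the use of Koml\'os' theorem in~\cite{blt}.

\begin{claim}\label{cl:step}
Let $G^*$ be an ordered graph on $N\ge n^{1/6}/2$ vertices with $\delta(G^*)\ge(1-a/D+\eta/8)N$. From any collection of bundles of total order at least $N$, one can select bundles whose tiles form a tiling covering all but at most $5\mu N$ vertices of $G^*$.
\end{claim}
\begin{proof}
Split $V(G^*)$ into $\lceil40/\eta\rceil$ nearly equal intervals and delete the edges inside them. Apply Lemma~\ref{lem:reg} with $d:=\eta/32$ and $\xi,1/\ell_0\ll\eta$. We obtain clusters of some size $u=\Omega(N)$ and a graph $R$ with $\delta(R)\ge(1-a/D)|R|$. Adjacent clusters lie in different intervals. By Theorem~\ref{thm:kom}, there are disjoint copies of $F$ covering all but at most $\mu|R|$ clusters.

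Put $\Pi:=f_1\cdots f_k$ and $w:=uD/\Pi$. Each copy of $F$ contains $\Pi$ cliques of order $k$, and a cluster in its $c$th class lies in $\Pi/f_c$ of them. For each such clique and each $c$, set aside $\lfloor uf_c/\Pi\rfloor=\lfloor p_cw\rfloor$ vertices of its cluster in class $c$. These sets can be chosen to be pairwise disjoint. So each clique yields sets $W_1<\dots<W_k$ of sizes $\lfloor p_i'w\rfloor$, for some rearrangement $\bp'$.

Assign bundles to this $k$-tuple until their total order lies between $(1-3\mu)w$ and $(1-2\mu)w$. This is possible because each bundle has order at most $\mu w$, and the total order assigned to all the tuples is less than $N$. Colour the assigned tiles as in ($*$), and embed them one at a time with colour $i$ inside $W_i$. At all times at least $\mu p_i'w-1\ge\mu u/(2\Pi)$ vertices of $W_i$ are unused. By the counting lemma the unused vertices span $\Omega(N^k)$ cliques meeting every $W_i$. So Theorem~\ref{thm:emb} embeds the next tile.

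Doing this for all the tuples covers at least $(1-3\mu)(1-\mu)(1-\xi)N\ge(1-5\mu)N$ vertices.
\end{proof}

Now take a random permutation of $V(G)$. Let $R_1$ be its first half, let $R_2$ be the first half of the remainder, and so on, always rounding up. Stop with $R_J$ as soon as at most $n^{1/6}$ vertices remain. Then
\[
|R_j|\ge n^{1/6}/2,\qquad|R_j|\le3|R_{j+1}|,\qquad|R_J|\le n^{1/6}+1.
\]
By Chernoff's bound, we may assume that every vertex of $G$ has at least $(1-\alpha+\eta/2)|R_j|$ neighbours in each $R_j$.

We show by induction on $j$ that whole bundles can be used to tile all of $R_1\cup\dots\cup R_j$ apart from a set $L_j$ with $|L_j|\le10\mu|R_j|$. Start with $L_0:=\emptyset$. Given $L_{j-1}$, put $G^*:=G[L_{j-1}\cup R_j]$. Since $|L_{j-1}|\le30\mu|R_j|=\eta|R_j|/4$, we have
\[
\delta(G^*)\ge(1-\alpha+\eta/4)|G^*|\ge(1-a/D+\eta/8)|G^*|.
\]
The total order of the unused bundles equals the number of uncovered vertices of $G$, which is at least $|G^*|$. So Claim~\ref{cl:step} applies, and leaves a set $L_j$ of at most $5\mu|G^*|\le10\mu|R_j|$ vertices.

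In the end at most $n^{1/6}+|L_J|\le2n^{1/6}$ vertices are uncovered.\qed

\section{Proof of the absorbing theorem}\label{sec:abs}
Choose $1/n\ll\gamma\ll\beta\ll\eta,1/k$. In this section a clique means a clique of order $k$. By the degree condition, any set of at most $k-1$ vertices has at least $\eta n$ common neighbours.

\subsection{Linked vertices}
For $i\in[k-1]$, call vertices $y<z$ \emph{$i$-linked} if there are at least $\gamma n^k$ cliques $c_1<\dots<c_k$ such that $c_i<y<z<c_{i+1}$ and both $y$ and $z$ are adjacent to $c_l$ for all $l\notin\{i,i+1\}$.

If $k=2$, let $L$ be the set of vertices that have at least $\gamma n^2$ edges entirely to their right. This is an initial interval, and at most $\gamma n^2+n$ edges are disjoint from it.

Two vertices are \emph{linked} if they are $i$-linked for some $i$, or if $k=2$ and both lie in $L$. A clique is \emph{good} if each two consecutive vertices in it are linked and, when $k=2$, it meets $L$.

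\begin{claim}\label{cl:good}
At most $\beta^2n^k$ cliques are not good.
\end{claim}
\begin{proof}
Otherwise, for some $i$, there are at least $\beta^2n^k/(2k)$ cliques whose $i$th and $(i+1)$th vertices are not $i$-linked. By Lemma~\ref{lem:int}, there are intervals $J_1<\dots<J_k$ and a set $\cQ$ of at least $\beta'n^k$ of these cliques that meet every interval. Here $\beta'$ depends only on $\beta$ and $k$, so we may assume that $\gamma\le\beta'^4/5$.

For each choice $\mathbf c$ of the other $k-2$ vertices, let $G_{\mathbf c}$ be the bipartite graph of pairs in $J_i\times J_{i+1}$ that extend $\mathbf c$ to a member of $\cQ$. By the Cauchy--Schwarz inequality, there are at least $e(G_{\mathbf c})^4/n^4$ tuples $(y,y',z,z')\in J_i^2\times J_{i+1}^2$ for which $yz,yz',y'z,y'z'$ are all edges of $G_{\mathbf c}$. By convexity, the total over all $\mathbf c$ is at least $\beta'^4n^{k+2}$. At most $2n^{k+1}$ of these tuples have a repeated vertex, so by symmetry at least $\beta'^4n^{k+2}/5$ satisfy $y'<y<z<z'$.

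Some pair $(y,z)$ therefore occurs in this way with at least $\gamma n^k$ different cliques $\mathbf c\cup\{y',z'\}$. So $y$ and $z$ are $i$-linked. But they are the $i$th and $(i+1)$th vertices of a member of $\cQ$, a contradiction.
\end{proof}

Let $Y$ be the set of vertices that lie in at most $\beta n^{k-1}$ cliques that are not good. By Claim~\ref{cl:good}, $|Y|\ge(1-k\beta)n\ge(1-\eta/4)n$.

\begin{claim}\label{cl:path}
Let $y,y'\in Y$ be distinct, and let $X\subseteq V(G)$ with $|X|\le\beta n$. Then $y$ and $y'$ are joined by a path of at most $2k$ linked pairs whose inner vertices avoid $X$.
\end{claim}
\begin{proof}
Call a neighbour $w$ of $y$ \emph{reachable from $y$} if $y$ and $w$ lie in a good clique disjoint from $X\setminus\{y\}$. Every edge lies in at least $(\eta n)^{k-2}/(k-2)!$ cliques. At most $2\beta n^{k-1}$ cliques containing $y$ are not good or meet $X\setminus\{y\}$. Hence all but at most $2\beta(k-1)!\,\eta^{2-k}n\le\eta n/4$ neighbours of $y$ are reachable from $y$. The same holds for $y'$.

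If $k\ge3$, then $y$ and $y'$ have at least $\eta n$ common neighbours. One of these is reachable from both, and the two good cliques contain the required path. If $k=2$, take good edges at $y$ and at $y'$ whose other ends avoid $X$. Both edges meet $L$, and any two vertices of $L$ are linked.
\end{proof}

Choose $Z\subseteq Y$ of size $\lceil n^{1/5}\rceil$ at random. By Chernoff's bound, we may assume that every vertex of $G$ has at least $(1-\frac1{k-1}+\frac\eta2)|Z|$ neighbours in $Z$. Then
\begin{equation}\label{eq:Z}
\text{any set of at most $k-1$ vertices of $G$ has at least $\eta|Z|/2$ common neighbours in $Z$.}
\end{equation}
Let $\mathcal C\subseteq\cH$ consist of $\lceil2n^{1/6}\rceil$ tiles that are $(k,i,j)$-coverable for each pair $i\ne j$, using different tiles for different pairs. Then $\|\mathcal C\|=o(|Z|)$. Put $m:=|Z|-\|\mathcal C\|$.

\subsection{Sockets}
A \emph{socket} for a vertex set $T$ is a pair $(S,\mathcal S)$, with $S\subseteq V(G)\setminus T$ and $\mathcal S\subseteq\cH$, such that $G[S\cup\{t\}]$ has a perfect $\mathcal S$-tiling for every $t\in T$. In particular, $|S|=\|\mathcal S\|-1$.

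Sockets can be \emph{glued}. Suppose that $(S_1,\mathcal S_1)$ and $(S_2,\mathcal S_2)$ are sockets for $T_1$ and $T_2$ with no tile in common, and that
\[
(S_1\cup T_1)\cap(S_2\cup T_2)=T_1\cap T_2=\{t\}.
\]
Then $(S_1\cup S_2\cup\{t\},\,\mathcal S_1\cup\mathcal S_2)$ is a socket for $(T_1\cup T_2)\setminus\{t\}$. Indeed, the given vertex completes one of the two sockets, and $t$ completes the other.

We will build $m$ sockets for $Z$ that share no vertices and no tiles. At the start we reserve $Z$ and $\mathcal C$, and we reserve every vertex and tile as soon as it is chosen. A socket is \emph{fresh} if it contains no previously reserved vertex or tile. In total we will reserve $O(n^{2/5})$ tiles and $O(n^{2/5}\log^4n)$ vertices, so both numbers stay below $\sqrt n$. As $\cH$ is $k$-versatile, an unreserved tile of each kind we need is always available.

\smallskip
\emph{Step 1: every linked pair $y<z$ has a fresh socket with one tile.}
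Suppose that the pair is $i$-linked. Take an unreserved $(k,i)$-flexible tile $H$, with vertex $x$ as in the definition. By moving empty classes if necessary, we can colour $H[1,x]$ with classes $1,\dots,i$ so that $x$ is in class $i$. Likewise, we can colour $H[x,|H|]$ with classes $i+1,\dots,k$ so that $x$ is in class $i+1$. This gives an interval $k$-colouring of $H-x$ in which $x$ has no neighbour in classes $i$ and $i+1$.

At least $\gamma n^k/2$ of the cliques linking $y$ and $z$ avoid the reserved vertices. Embed $H-x$ by applying Theorem~\ref{thm:emb} to these cliques. The first $i$ classes land before $y$, and the others land after $z$. All classes other than $i$ and $i+1$ land in the common neighbourhood of $y$ and $z$. So either $y$ or $z$ can play the role of $x$.

If instead $k=2$ and $y,z\in L$, take an unreserved tile whose first vertex is isolated. Use Theorem~\ref{thm:emb} to embed the rest of this tile on unreserved vertices to the right of $z$.

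\smallskip
\emph{Step 2: every pair of vertices of $Y$ has a fresh socket with at most $2k$ tiles.}
Take a path from Claim~\ref{cl:path}, with $X$ the set of reserved vertices, and reserve its vertices. Apply Step~1 to each of its linked pairs and glue the resulting sockets.

\smallskip
\emph{Step 3: some three unreserved vertices of $Y$ have a fresh socket with one tile.}
Take an unreserved tile $H$. Form $H^+$ by replacing its first vertex with three consecutive, pairwise non-adjacent copies of that vertex. Then $\chi_<(H^+)\le k$. The unreserved vertices of $Y$ span at least $(\eta n/2)^k/k!$ cliques, so they contain a copy of $H^+$ by Theorem~\ref{thm:emb}. The three copies of the first vertex are the required vertices, and the rest of $H^+$ is the socket.

\smallskip
\emph{Step 4: $Z$ has a fresh socket with at most $(4k+1)|Z|+1$ tiles.}
We maintain a socket for $T\cup\{t\}$, where $T\subseteq Z$ and $t\in Y\setminus Z$. Step~3 provides one with $T=\emptyset$. To add a vertex $z\in Z\setminus T$, use Step~3 to find a socket for a new triple $\{t_1,t_2,t'\}$. Use Step~2 to find sockets for $\{t,t_1\}$ and $\{t_2,z\}$. Gluing at $t$, then at $t_1$, and then at $t_2$ gives a socket for $T\cup\{z,t'\}$. We finish when $T=Z$.

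\subsection{Completing the proof}
Apply Step~4 to obtain $m$ sockets $(S_1,\mathcal S_1),\dots,(S_m,\mathcal S_m)$ for $Z$. Set
\[
A:=Z\cup S_1\cup\dots\cup S_m,\qquad\mathcal A:=\mathcal C\cup\mathcal S_1\cup\dots\cup\mathcal S_m.
\]
Then $|A|=|Z|-m+\sum_l\|\mathcal S_l\|=\|\mathcal A\|\le\sqrt n$.

Let $W$ and $\mathcal W$ be as in the theorem. We first embed the tiles of $\mathcal C\cup\mathcal W$ in $G[Z\cup W]$ so as to cover $W$. This uses $o(|Z|)$ vertices of $Z$. So by~\eqref{eq:Z}, at every stage any set of at most $k-1$ vertices has at least $\eta|Z|/4$ unused common neighbours in $Z$.

Consider an uncovered $w\in W$. Greedily choose $k-1$ unused vertices of $Z$ that form a clique with $w$, and then an unused common neighbour of these $k-1$ vertices in $Z$. This produces at least $(\eta|Z|/4)^k/k!$ cliques $Q\subseteq Z$ in which $w$ is adjacent to all vertices except possibly one. By the pigeonhole principle, there are distinct $i,j\in[k+1]$ such that $\Omega(|Z|^k)$ of these cliques have the following property. In $Q\cup\{w\}$, the vertex $w$ is in position $i$, and it is adjacent to every other vertex except possibly the one in position $j$.

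Take an unused $(k,i,j)$-coverable tile $H\in\mathcal C$, and let $\{x\}$ be the $i$th class of the corresponding colouring. Embed $H-x$ by applying Theorem~\ref{thm:emb} to these cliques in $G[Z]$. Each class lands on the correct side of $w$, and each class other than the $j$th lands in the neighbourhood of $w$. So mapping $x$ to $w$ gives a copy of $H$.

Once $W$ is covered, use Theorem~\ref{thm:emb} to embed the remaining tiles of $\mathcal C\cup\mathcal W$ one at a time in the unused part of $Z$. In total we have used $\|\mathcal C\|+\|\mathcal W\|-|W|=\|\mathcal C\|$ vertices of $Z$. So exactly $m$ vertices of $Z$ remain. Giving one of them to each socket completes a perfect $(\mathcal A\cup\mathcal W)$-tiling of $G[A\cup W]$.\qed

\section{Concluding remarks}\label{sec:conc}
Some restriction on degrees is needed in our results, since a random graph of any constant density less than $1$ avoids $K_{s,s}$ for some $s=O(\log n)$. For bounded degrees we have found the exponent of the largest permissible tile order, but a factor $(\log n)^{o(1)}$ remains undetermined.

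\begin{question}
Do Theorems~\ref{thm:main} and~\ref{thm:es} hold for all $H$ with $\Delta(H)\le\Delta$ and $|H|\le c\log^4n$, where $c>0$ depends only on the other constants?
\end{question}

Theorem~\ref{thm:mixed} does not determine the threshold for every mixed family. For $r\ge3$, the remaining case is that $\alpha(\cH)>1/r$ and the least number of $(r,i,j)$-coverable tiles, over all $i\ne j$, is positive but less than $\sqrt n$. Outside this case, the theorem answers the ordered El-Zahar question asymptotically for cycles of length at most $(\log n)^{4-\eps}$ and any common interval chromatic number.

The only obstruction we have exhibited for larger tiles is the presence of a large grid. This suggests looking for an ordered bandwidth theorem among graphs without one.

\begin{question}
Fix $\ell$ and $\Delta$. Is there a $c>0$ such that the conclusion of Theorem~\ref{thm:main} holds for every $H$ with $\Delta(H)\le\Delta$, no $\ell$-grid, and $|H|\le n^c$?
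\end{question}

\end{document}
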